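\documentclass[12pt]{amsart}
\usepackage{fullpage,stmaryrd,url,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\halt}{\mathrm{halt}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}

\begin{document}

\title{Undecidability of isomorphism and failure of approximation for perfect power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is $\Sigma^1_1$-complete to decide whether an automorphism of a perfect power series ring over a finite field carries one list of algebraic subvarieties to another. The same holds for deciding whether two algebraic singularities have isomorphic completed perfections, and for Hilbert's tenth problem over the perfect power series ring in five or more variables. We also show that Artin approximation for perfect power series, which holds in one variable, fails in two or more.
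\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. For $n \geq 1$, consider the rings
\[
S_n = k\llbracket t_1,\dots,t_n \rrbracket \quad\subset\quad
S_n^{\perf} = \bigcup_{j \geq 0} k\llbracket t_1^{1/p^j},\dots,t_n^{1/p^j} \rrbracket \quad\subset\quad P_n,
\]
where the \emph{perfect power series ring} $P_n$ is the $(t_1,\dots,t_n)$-adic completion of $S_n^{\perf}$. An element of $P_n$ is a series with exponents in $\ZZ[p^{-1}]_{\geq 0}^n$ having finitely many terms of degree below any given bound. The ring $P_n$ is a perfect local domain, its topology is defined by the valuation $\ord$ (the lowest degree of a term), and any elements of its maximal ideal may be substituted for the variables.

For a subset $I$ of $P_n$, let $\fraka(I)$ be the smallest closed ideal containing all $p$-power roots of the elements of $I$. If $R = S_n/I$, then $R' = P_n/\fraka(I)$ is the \emph{completed perfection} of $R$, that is, the $\frakm_R$-adic completion of its perfection $R^{\perf}$. All isomorphisms between complete rings will be $k$-linear homeomorphisms.

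Kedlaya \cite{kedlaya} proved that every automorphism of $P_1$ is the composite of an automorphism of $S_1$ and a substitution $t \mapsto t^{p^j}$. Thus in one variable, completion creates no new automorphisms. He suggested classifying the automorphisms in two variables as a route to a question on perfect formal group laws, which has since been settled by Kohlhaase \cite{kohlhaase}. He also pointed out that there are new automorphisms in two variables, such as the shears $t_2 \mapsto t_2 + f(t_1)$ with $f \in P_1$ a nonunit.

One could still hope that the new automorphisms do nothing new to algebraic objects, or at least that their effect can be described. For ordinary power series, Artin's approximation theorem \cite{artin} guarantees this. For instance, if $k$ is finite, one can decide whether a system of polynomial equations over $k[t_1,\dots,t_n]$ has a solution in $S_n$: either it has a solution in algebraic series, or it has none modulo some power of the maximal ideal, and one searches for both (compare \cite{bdld}). Isomorphism of the completed local rings at rational points of two varieties is then decidable too, since it amounts to the existence of surjections in both directions.

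We show that for perfect power series in enough variables, these problems are as hard as their form allows. Recall that a subset of $\NN$ is $\Sigma^1_1$ if it is defined by an arithmetical condition preceded by an existential quantifier over sequences of integers. It is \emph{$\Sigma^1_1$-complete} if moreover every $\Sigma^1_1$ set is its preimage under a computable function. Such a set is undecidable, and is not even definable in first-order arithmetic. By a theorem of Kleene \cite[Chapter~16]{rogers}, there is a computable sequence of nonempty trees $T_e \subseteq \NN^{<\NN}$ for which
\[
\calK = \{e \in \NN: T_e \text{ has an infinite branch}\}
\]
is $\Sigma^1_1$-complete. We fix one.

\begin{theorem} \label{T:iso}
There exist integers $N,J$, ideals $I_1,\dots,I_J$ of $\FF_p[t_1,\dots,t_N]$, and a complete local $k$-algebra $R$ with the following property. From $e \in \NN$ one can compute ideals $I_{1,e},\dots,I_{J,e}$ of $\FF_p[t_1,\dots,t_N]$ and a complete local $k$-algebra $R_e$ such that the following are equivalent.
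\begin{enumerate}
\item[(a)] We have $e \in \calK$.
\item[(b)] Some automorphism of $P_N$ carries $\fraka(I_{j,e})$ onto $\fraka(I_j)$ for $j=1,\dots,J$.
\item[(c)] The completed perfections $R_e'$ and $R'$ are isomorphic.
\end{enumerate}
Here $R$ and $R_e$ are quotients of a fixed power series ring by polynomials over $\FF_p$. For every $e$, no automorphism as in (b) preserves $S_N^{\perf}$, and the $k$-algebras $R_e^{\perf}$ and $R^{\perf}$ are not isomorphic.

Consequently, if $k$ is finite, the equivalence problem in (b) and the isomorphism problem in (c), for arbitrary polynomial data, are $\Sigma^1_1$-complete.
\end{theorem}

In particular, isomorphism of completed perfections admits no criterion that quantifies, in any pattern, only over jets, algebraic maps, or other finitely described objects. The same construction settles Hilbert's tenth problem.

\begin{theorem} \label{T:h10}
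From $e \in \NN$ one can compute a finite system of polynomial equations over $\FF_p[t_1,\dots,t_5]$, in a number of unknowns independent of $e$, with the following property: for every $n \geq 5$, it has a solution in $P_n$ if and only if $e \in \calK$. Consequently, for $k$ finite and $n \geq 5$, solvability in $P_n$ of polynomial systems over $\FF_p[t_1,\dots,t_n]$ is $\Sigma^1_1$-complete.
\end{theorem}

This rules out an approximation theorem in five variables. By a different method, we determine exactly when approximation holds.

\begin{theorem} \label{T:artin}
For $n \geq 2$, there is a finite system of polynomial equations over $\FF_p[t_1,t_2]$ which has a solution in $P_n$ but none in $S_n^{\perf}$.
\end{theorem}

For $n=1$, by contrast, the solutions in $S_1^{\perf}$ of any polynomial system are dense among its solutions in $P_1$. This is a case of Moret-Bailly's approximation theorem for henselian valuation rings whose fraction field has separable completion \cite{moret-bailly}.

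Other results in one variable include the decompletion theorems of Berger and Rozensztajn \cite{br} and Kartas's transfer of decidability along tilting \cite{kartas}. The closest earlier work we know in higher dimension is that of Heuer. He showed that nontorsion line bundles on abelian varieties with supersingular reduction can become trivial on the completed perfection \cite[\S 6.1]{heuer1}, and that nearby abelian varieties can have isomorphic perfectoid covers \cite{heuer2}. So the appearance of new isomorphisms after completion was known in global settings; Theorem~\ref{T:iso} measures its extent.

The encoding of counter machines by prime powers in \S\ref{sec:congruences} is that of Minsky \cite{minsky} and Conway \cite{conway}. Translating such iterations into linear functional equations follows an idea of Berg and Meinardus \cite{bm}, and the use of Artin--Schreier equations to control poles in \S\ref{sec:h10} is in the spirit of Pheidas \cite{pheidas}. What is particular to our setting is that infinitely many configurations fit into a single graded piece of $P_5$, and that convergence of a series imposes a recurrence condition on a computation.

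Our value of $N$ is large, and we do not classify the automorphisms of $P_2$. The following also remains open.

\begin{question}
Does the completed perfection of a normal surface singularity determine its perfection? What is the complexity of Hilbert's tenth problem over $P_n$ for $n=2,3,4$?
\end{question}

\section{A system of congruences} \label{sec:congruences}

Theorems~\ref{T:iso} and~\ref{T:h10} both rest on Proposition~\ref{P:congruences} below. We pass from trees to a machine, then to functional equations, and then to linear congruences in $P_5$.

A \emph{counter machine} has finitely many states and counters $1,\dots,r$ with values in $\NN$. There is one state called $\halt$. Each other state $s$ carries one instruction, of one of two forms:
\begin{itemize}
\item increase counter $i$ by one and go to $s'$;
\item if counter $i$ is positive, decrease it by one and go to $s'$, and otherwise go to $s''$.
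\end{itemize}
A \emph{configuration} is a state together with values of the counters. Counter machines compute all partial recursive functions \cite[Chapter~11]{minsky}. We may therefore fix a machine with a distinguished state $*$ that behaves as follows. Started at $*$, it clears all counters but the first, and reads the first as a pair $(e,\sigma) \in \NN \times \NN^{<\NN}$ by a fixed computable bijection. Then, with no intermediate visit to $*$:
\begin{itemize}
\item if $\sigma$ is empty, it halts with counters $(e,0,\dots,0)$;
\item if $\sigma \in T_e$ is nonempty, it deletes the last entry of $\sigma$ and returns to $*$, with the other counters zero;
\item if $\sigma \notin T_e$, it runs forever.
\end{itemize}
A \emph{backward run from $e$} is an infinite sequence of configurations $C_0,C_1,\dots$ such that $C_0 = (\halt;e,0,\dots,0)$ and one step takes $C_{j+1}$ to $C_j$. Its successive visits to $*$ read off a chain in $T_e$ which starts at the root and descends one level at a time. Conversely, an infinite branch yields a backward run. Thus
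\begin{equation} \label{eq:runs}
e \in \calK \iff \text{some backward run from $e$ visits $*$ infinitely often}.
\end{equation}

Choose distinct primes $\ell_1,\dots,\ell_r$ other than $p$, and a power $q$ of $p$ exceeding all of them. Put $W = \ZZ[p^{-1}] \cap [0,1]$. We define a directed graph whose vertices are the pairs $(s,w)$, with $s$ a state and $w \in \ZZ[p^{-1}]$. Its edges come in finitely many families $\tau$, each of the form
\[
(s_\tau, \alpha_\tau u - \beta_\tau) \longrightarrow (s'_\tau, \alpha'_\tau u - \beta'_\tau) \qquad (u \in W).
\]
An instruction of the first form contributes the family $(s,u) \to (s',q\ell_i u)$. One of the second form contributes the families
\[
(s,\ell_i u) \to (s',qu), \qquad (s,\ell_i u-\beta) \to (s'', q\ell_i u - q\beta) \quad (\beta = 1,\dots,\ell_i-1).
\]
Since $\ZZ[p^{-1}]/(\ell_i) = \ZZ/\ell_i\ZZ$, every vertex has at most one outgoing edge. Every edge multiplies $w$ by one of the numbers $q\ell_i$, $q/\ell_i$, $q$, which exceed $1$.

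To a vertex $(s,w)$ with $0<w\leq 1$, attach the configuration $(s;v_{\ell_1}(w),\dots,v_{\ell_r}(w))$. An edge ending at this vertex starts at a vertex with smaller positive $w$, and induces a step of the machine. Conversely, every step ending at this configuration is induced by such an edge: the edge starts at $w/(q\ell_i)$, $w\ell_i/q$, or $w/q$, according to the type of the step. Put $w_e = (\ell_1/q)^e$. Then backward runs from $e$ correspond to infinite backward paths from $(\halt,w_e)$, and such a path never repeats a vertex.

Let $O$ be the perfect power series ring in one variable $x$. Let $M$ be the $O$-module of formal sums $G(Y) = \sum_{u \in W} a_u Y^u$ in which the $a_u \in O$ tend to $0$, meaning that for each $j$, all but finitely many are divisible by $x^j$. For unknowns $G_\tau \in M$, consider one equation for each state $s$:
\begin{equation} \label{eq:functional}
\sum_{\tau:\, s'_\tau = s} Y^{-\beta'_\tau} G_\tau(Y^{\alpha'_\tau})
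- \sum_{\tau:\, s_\tau = s} \gamma_s Y^{-\beta_\tau} G_\tau(Y^{\alpha_\tau})
= \begin{cases} Y^{w_e} & s = \halt, \\ 0 & s \neq \halt. \end{cases}
\end{equation}
Here $\gamma_* = x$, and $\gamma_s=1$ for $s \neq *$. A \emph{twist} of this system is obtained by replacing $\gamma_*$ with a positive power $x^c$, and multiplying each summand and the right side by its own unit of $O$.

\begin{lemma} \label{L:functional}
If $e \in \calK$, then \eqref{eq:functional} has a solution. If a twist of \eqref{eq:functional} has a solution $(G_\tau)$, then $e \in \calK$ and some $G_\tau$ has infinitely many nonzero coefficients.
\end{lemma}

\begin{proof}
View the coefficient of $Y^u$ in $G_\tau$ as a weight on the edge $(\tau,u)$. The coefficient of $Y^w$ in the equation for $s$ then relates the weights of the edges at $(s,w)$. It says that the incoming weights sum to $1$ at $(\halt,w_e)$, and to $\gamma_s$ times the outgoing weight elsewhere (or to $0$ if there is no outgoing edge).

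If $e \in \calK$, take the backward path given by \eqref{eq:runs}. Give its first edge weight $1$, and multiply the weight by $x$ each time the path passes through the state $*$. Give all other edges weight $0$. The weights tend to $0$, so they define a solution.

Conversely, consider a solution of a twist. Some edge into $(\halt,w_e)$ has a weight of order $0$. Suppose that an edge leaving $(s,w)$ has a weight of finite order $d$. As it is the only edge leaving $(s,w)$, some edge into $(s,w)$ has a weight of order at most $d$ if $s \neq *$, and at most $d+c$ if $s=*$. We thus obtain an infinite backward path with nonzero weights. Its edges are distinct, so the orders of its weights tend to infinity. Hence it visits $*$ infinitely often.
\end{proof}

Now write $P = P_5$, with variables $x,y_1,y_2,z_1,z_2$. For an integer $m \geq 1$, put
\[
h_m = y_2^m z_1 - y_1^m z_2.
\]
Let $\pi_m$ be the map from $P$ to the perfect power series ring in $x,y_1,y_2,\zeta$ which substitutes $\zeta y_i^m$ for $z_i$. Its kernel contains $\fraka(h_m)$.

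Introduce an unknown $g_\tau \in P$ for each $\tau$, and unknowns $f_{\tau,\alpha}, g_{\tau,\alpha} \in P$ for each $\tau$ and each $\alpha \in \{\alpha_\tau,\alpha'_\tau\}$. Fix an integer $D$ exceeding all of the $\alpha_\tau,\alpha'_\tau,\beta_\tau,\beta'_\tau$. Let $\Sigma_e$ be the following system of linear congruences.
\begin{enumerate}
\item[(i)] For each $(\tau,\alpha)$, the congruence $z_2 f_{\tau,\alpha} \equiv y_2^\alpha g_\tau \pmod{\fraka(h_\alpha)}$.
\item[(ii)] For each $(\tau,\alpha)$, the congruence $z_2^\alpha f_{\tau,\alpha} \equiv y_2^\alpha g_{\tau,\alpha} \pmod{\fraka(h_1)}$.
\item[(iii)] For each $s$, the congruence modulo $\fraka(h_1)$ obtained from \eqref{eq:functional} by replacing each $G_\tau(Y^\alpha)$ with $y_2^{-\alpha} f_{\tau,\alpha}$, replacing the remaining occurrences of $Y$ with $y_1/y_2$, and multiplying by $(y_1y_2)^D$.
\end{enumerate}
Every coefficient is a monomial of $P$, up to sign. The only inhomogeneous term is $y_1^{D+w_e} y_2^{D-w_e}$, and nothing else depends on $e$.

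A \emph{twist} of $\Sigma_e$ is obtained by replacing $x$ in the coefficients with a positive power $x^c$, and multiplying each term by its own unit of $P$. A \emph{weak solution} is a tuple for which each congruence modulo $\fraka(h_m)$ becomes an equality after applying $\pi_m$.

\begin{proposition} \label{P:congruences}
If $e \in \calK$, then $\Sigma_e$ has a solution in the maximal ideal of $P$. If a twist of $\Sigma_e$ has a weak solution in $P$, then $e \in \calK$ and some entry of that solution lies outside $S_5^{\perf}$.
\end{proposition}

\begin{proof}
For $G = \sum_u a_u Y^u \in M$, define $G^{y,\alpha} = \sum_u a_u y_1^{\alpha u} y_2^{\alpha(1-u)} \in P$, and define $G^{z,\alpha}$ likewise. For $b \in \ZZ[p^{-1}] \cap [0,\alpha]$, we have
\[
z_2^\alpha y_1^{mb} y_2^{m(\alpha-b)} - y_2^{m\alpha} z_1^b z_2^{\alpha-b}
= (y_2^m z_2)^{\alpha-b}\bigl( (y_1^m z_2)^b - (y_2^m z_1)^b \bigr) \in \fraka(h_m).
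\]
Hence $z_2^\alpha G^{y,m\alpha} \equiv y_2^{m\alpha} G^{z,\alpha} \pmod{\fraka(h_m)}$. So a solution $(G_\tau)$ of \eqref{eq:functional} gives the solution
\[
g_\tau = G_\tau^{z,1}, \qquad f_{\tau,\alpha} = G_\tau^{y,\alpha}, \qquad g_{\tau,\alpha} = G_\tau^{z,\alpha}
\]
of $\Sigma_e$. The first assertion now follows from Lemma~\ref{L:functional}.

For the second, give $x,y_i,z_i$ the bidegrees $(0,0),(1,0),(0,1)$. In the target of $\pi_m$, give $\zeta$ the bidegree $(-m,1)$, so that $\pi_m$ preserves bidegrees. Write $F \succeq (i,j)$ if every term of $F$ has bidegree at least $(i,j)$ in both coordinates. Every element of the image of $\pi_m$ is $\succeq (0,0)$. So if $U$ is a unit of $P$, multiplication by $\pi_m(U)^{\pm 1}$ preserves the condition $F \succeq (i,j)$. For such $F$, it multiplies the part of bidegree $(i,j)$ by a unit of $O$.

Take a weak solution of a twist. The part of $g_\tau$ of bidegree $(0,1)$ equals $G_\tau^{z,1}$ for a unique $G_\tau \in M$. From (i) we get $\pi_\alpha(f_{\tau,\alpha}) \succeq (\alpha,0)$ and $\pi_\alpha(g_\tau) \succeq (0,1)$. Compare the parts of bidegree $(\alpha,1)$ in (i), using $\pi_\alpha(G_\tau^{z,1}) = \zeta G_\tau^{y,\alpha}$. This shows that the part of $f_{\tau,\alpha}$ of bidegree $(\alpha,0)$ is $G_\tau^{y,\alpha}$ times a unit of $O$.

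From (ii) we get $\pi_1(f_{\tau,\alpha}) \succeq (\alpha,0)$. So the image under $\pi_1$ of every term of (iii) is $\succeq (2D,0)$. Taking the parts of bidegree $(2D,0)$ shows that $(G_\tau)$ solves a twist of \eqref{eq:functional}. By Lemma~\ref{L:functional}, $e \in \calK$ and some $G_\tau$ involves infinitely many exponents in $[0,1]$. These have unbounded denominators, so $g_\tau \notin S_5^{\perf}$.
\end{proof}

\section{Proof of Theorem~\ref{T:iso}}

To the five variables of $P$, adjoin a variable $U_i$ for each unknown of $\Sigma_e$, and let $N$ be the total number of variables. Write each congruence of $\Sigma_e$ as $\Lambda(U) \equiv \rho \pmod{\fraka(h_m)}$, where $\Lambda$ is a linear form. Let $I_{1,e},\dots,I_{J,e}$ be the ideals
\[
(x),\ (y_1),\ (y_2),\ (z_1),\ (z_2),\ (h_1),
\]
followed by the ideal $\bigl(h_m, (\Lambda(U)-\rho)^{q^e}\bigr)$ for each congruence. The power $q^e$ serves only to make the generator a polynomial. Let $I_1,\dots,I_J$ be the same list with $(h_m,\Lambda(U))$ in place of these last ideals.

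Suppose that $e \in \calK$, and let $u$ be a solution of $\Sigma_e$ as in Proposition~\ref{P:congruences}. The shear $U \mapsto U+u$ is an automorphism of $P_N$ over $P$. It takes $\Lambda(U)-\rho$ to an element congruent to $\Lambda(U)$ modulo $\fraka(h_m)$. So (a) implies (b). For the converse, we use the following observation.

\begin{lemma} \label{L:monomial}
Let $\varphi$ be an automorphism of $P_N$ with $\varphi(\fraka(t)) = \fraka(t)$ for one of the variables $t$. Then $\varphi(t)$ is a unit times $t^a$ for some $a \in p^{\ZZ}$.
\end{lemma}

\begin{proof}
Put $f = \varphi(t)$, so that $t \in \fraka(f)$. Assign arbitrary positive real weights to the variables, and write $\init$ for the initial form. For some $g$ and $j$, all terms of $t - g f^{1/p^j}$ have weight greater than that of $t$. Hence $t = \init(g) \init(f)^{1/p^j}$, and so $\init(f)$ is a scalar times a power $t^a$. This must be the least pure power of $t$ occurring in $f$, so $a$ does not depend on the weights. Letting the weights of the other variables tend to $0$, we find that $t^a$ divides every term of $f$. Thus $f$ is a unit times $t^a$. The same argument for $\varphi^{-1}$ shows that $a$ is invertible in $\ZZ[p^{-1}]$.
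\end{proof}

Let $\varphi$ be as in (b), and let $\varepsilon: P_N \to P$ be the substitution $U=0$. By Lemma~\ref{L:monomial}, $\varphi$ sends $x,y_i,z_i$ to unit multiples of $x^c, y_i^{a_i}, z_i^{b_i}$, with all exponents in $p^{\ZZ}$. Since $\pi_1\varepsilon\varphi(h_1) = 0$, the monomials $y_2^{a_2} (\zeta y_1)^{b_1}$ and $y_1^{a_1} (\zeta y_2)^{b_2}$ differ by a unit. So $a_1,a_2,b_1,b_2$ have a common value $a$. The substitution raising all $N$ variables to the power $1/a$ preserves $S_N^{\perf}$. It also preserves each $\fraka(I_j)$, because $I_j$ is defined over $\FF_p$. After composing with it, we may assume that $a=1$.

For each congruence, the map $\pi_m\varepsilon$ kills $\fraka(h_m,\Lambda(U))$, so it kills $\varphi(\Lambda(U)-\rho)$. This says that $\varepsilon\varphi(U)$ is a weak solution of a twist of $\Sigma_e$. By Proposition~\ref{P:congruences}, $e \in \calK$ and $\varphi$ does not preserve $S_N^{\perf}$.

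To treat (c), we need to recognize irreducible components after completed perfection.

\begin{lemma} \label{L:components}
Let $A = S_n/I$ be nonzero.
\begin{enumerate}
\item[(1)] The rule $\frakp \mapsto \fraka(\frakp)$ is a bijection from the minimal primes of $I$ to those of $\fraka(I)$, and $\fraka(I)$ is the intersection of the latter.
\item[(2)] The least number of nonunits of $A'$ generating an open ideal is $\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frakm$ be the maximal ideal of $A$. Suppose first that $A$ is a domain other than $k$. By theorems of Rees, any two Rees valuations of $\frakm$ are bounded by constant multiples of each other \cite{rees2}, and the integral closure of $\frakm^{j+j_0}$ lies in $\frakm^j$ for a fixed $j_0$ \cite{rees1}. So there are a discrete valuation $v$ centered at $\frakm$ and a constant $C$ such that, for $f \in A$ and $j \geq 1$, the inequality $v(f) \geq Cj$ implies $f \in \frakm^j$. If $f \in A^{1/p^i}$ and $v(f) \geq C(j+n)$, then
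\[
f^{p^i} \in \frakm^{p^i(j+n)} \subseteq (t_1^{p^i},\dots,t_n^{p^i})^j,
\]
so $f \in \frakm^j A^{\perf}$. Therefore $v$ defines the $\frakm$-adic topology on $A^{\perf}$, and $A'$ is a domain containing $A$.

It follows that for every prime $\frakp$ of $S_n$, the ideal $\fraka(\frakp)$ is prime and meets $S_n$ in $\frakp$. For any $I$, the ideal $\fraka(I)$ is stable under $p$-th roots, hence radical, and it depends only on the radical of $I$. Moreover $\fraka(I)\fraka(\tilde I) \subseteq \fraka(I\tilde I)$ for any ideal $\tilde I$. These facts give (1).

For (2), a system of parameters of $A$ generates an open ideal of $A'$. Conversely, suppose that $\frakm^j \subseteq (f_1,\dots,f_d)A'$ with the $f_i$ nonunits. Choose $\tilde f_i \in A^{\perf}$ congruent to $f_i$ modulo $\frakm^{j+1}A'$. Then $\frakm^j \subseteq (\tilde f_1,\dots,\tilde f_d) + \frakm^{j+1}$ holds in $A^{\perf}$, and hence in some $(A_{\mathrm{red}})^{1/p^i}$. By Nakayama's lemma, the $\tilde f_i$ generate an ideal of definition there, so $d \geq \dim A$.
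\end{proof}

For $j=1,\dots,J$, adjoin a further block $V_j$ of $j(N+1)$ variables. In the ordinary power series ring $S$ on all of the variables, put
\[
\frakb_0 = (V_1,\dots,V_J), \qquad \frakb_j = I_j S + (V_i: i \neq j), \qquad R = S/\frakb_0\frakb_1\cdots\frakb_J.
\]
Define $\frakb_{j,e}$ and $R_e$ in the same way from the $I_{j,e}$. Geometrically, we attach to $N$-space a cylinder along each of the marked subvarieties. An automorphism as in (b), extended by the identity on the $V_j$, induces an isomorphism $R_e' \cong R'$. So (b) implies (c).

The minimal primes of $R$ are $\frakb_0$ and the minimal primes of the $\frakb_j$ for $j \geq 1$. Indeed, a minimal prime of $\frakb_j$ does not contain $V_j$, while $\frakb_i$ does for $i \neq j$; and $\frakb_0$ does not contain $I_j$. The component defined by $\frakb_0$ has dimension $N$. For $j \geq 1$, those defined by $\frakb_j$ have dimensions between $j(N+1)$ and $j(N+1)+N$. These ranges are disjoint, and the same statements hold for $R_e$.

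By Lemma~\ref{L:components}, an isomorphism $R_e' \cong R'$ must therefore carry the image of $\fraka(\frakb_{j,e})$ to that of $\fraka(\frakb_j)$ for every $j \geq 0$. Taking $j=0$, we obtain an automorphism $\varphi$ of the quotient $P_N$. The closure of the image of $\fraka(\frakb_j)$ in $P_N$ is $\fraka(I_j)$, and likewise for $\frakb_{j,e}$. So $\varphi$ satisfies (b).

A $k$-algebra isomorphism $R_e^{\perf} \cong R^{\perf}$ would be a homeomorphism, since each topology is defined by any finitely generated ideal whose radical is the maximal ideal. It would extend to the completions, and the resulting $\varphi$ would preserve $S_N^{\perf}$. We have seen that this is impossible.

Finally, let $k$ be finite. An isomorphism as in (b) or (c), together with its inverse, is specified by finitely many perfect power series, and hence by a sequence of integers. The required identities and memberships in closed ideals can be tested modulo each power of the ideal generated by the variables, so they are arithmetical conditions on that sequence. Both problems are thus $\Sigma^1_1$, and we have reduced $\calK$ to each. \qed

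\section{Proof of Theorem~\ref{T:h10}} \label{sec:h10}

The ideals $\fraka(h_m)$ are not finitely generated, so $\Sigma_e$ is not yet a system of equations. The next lemma converts it into one. Fix $m$, write $h=h_m$, and put
\[
E(f,c) = c^p - (fh)^{p-1} c + x f^p.
\]

\begin{lemma} \label{L:diophantine}
Let $Z_m$ be the set of $f \in P$ such that $E(f,c) = h^p d$ for some $c,d \in P$. Then
$\fraka(h) \subseteq Z_m \subseteq \ker \pi_m$.
\end{lemma}

\begin{proof}
Put $B = P[w]/(w^p - h^{p-1}w - x)$. In $B^{\perf}$ we have $w = h^{1-1/p} w^{1/p} + x^{1/p}$. By iteration,
\[
w = h^{1-1/p^j} w^{1/p^j} + r_j, \qquad r_j = \sum_{i=1}^j h^{1-1/p^{i-1}} x^{1/p^i} \in P.
\]
Let $f = \sum_i f_i$ be a finite sum with $f_i \in h^{1/p^{j_i}}P$, and put $c = -\sum_i f_i r_{j_i}$. Then $fw+c \in hB^{\perf}$, and so
\[
E(f,c) = (fw+c)^p - (fh)^{p-1}(fw+c) \in h^p B^{\perf}.
\]
Thus $E(f,c)^{p^j} \in h^{p^{j+1}}B$ for some $j$. Since $B$ is free over $P$ with basis $1,w,\dots,w^{p-1}$, and $P$ is perfect, we get $E(f,c) \in h^pP$. A general element of $\fraka(h)$ is an infinite sum $\sum_i f_i$ of the same shape with $f_i \to 0$. The sum defining $c$ then converges. The ideal $h^pP$ is closed because $\ord$ is a valuation, so the first inclusion follows.

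For the second, suppose that $E(f,c) = h^p d$ and $\pi_m(f) \neq 0$. Let $L$ be the completion, with respect to $\ord$, of the fraction field of the target of $\pi_m$. Let $A = L\langle T^{1/p^\infty} \rangle$ be the ring of sums $\sum_{i \in \ZZ[p^{-1}]_{\geq 0}} a_i T^i$ in which the $a_i \in L$ tend to $0$. For an integer $b \geq 1$, map $P$ to $A$ by
\[
z_1 \mapsto \zeta y_1^m + x^b T, \qquad z_2 \mapsto \zeta y_2^m.
\]
Then $h$ maps to $x^b y_2^m T$, and the image of $f$ has constant coefficient $\pi_m(f)$. For $b=1$, only finitely many of its other coefficients have valuation at most that of $\pi_m(f)$. So for large $b$ there are none, and $f$ becomes a unit of $A$.

The element $\theta = c/(fh)$ now lies in $T^{-1}A$. Dividing our equation by $(fh)^p$ gives
\[
\theta^p - \theta \equiv \kappa T^{-p} \pmod{A}
\]
for some $\kappa \in L^\times$. Write $\theta = \sum_{i \geq -1} \theta_i T^i$. Comparing coefficients gives $\theta_{-1}^p = \kappa$ and $\theta_{-1/p^{j+1}}^p = \theta_{-1/p^j}$ for all $j \geq 0$. The valuations of the $\theta_{-1/p^j}$ therefore stay bounded. This contradicts the fact that the coefficients of $\theta$ tend to $0$.
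\end{proof}

Replace each congruence $\Lambda(U) \equiv \rho \pmod{\fraka(h_m)}$ of $\Sigma_e$ by the condition $\Lambda(U) - \rho \in Z_m$, which is one polynomial equation with two additional unknowns. Treat the monomial $y_1^{D+w_e}y_2^{D-w_e}$ as one more unknown, determined by its $q^e$-th power. The resulting system has coefficients in $\FF_p[x,y_1,y_2,z_1,z_2]$.

By Lemma~\ref{L:diophantine}, a solution of $\Sigma_e$ extends to a solution of this system, and a solution of this system restricts to a weak solution of $\Sigma_e$. By Proposition~\ref{P:congruences}, the system is solvable in $P_5$ if and only if $e \in \calK$. The same holds in $P_n$ for $n \geq 5$, since $P_5$ is a retract of $P_n$. For finite $k$, solvability is a $\Sigma^1_1$ condition, as in the previous section. \qed

\section{Proof of Theorem~\ref{T:artin}}

This section is independent of the preceding ones. Write $x=t_1$ and $y=t_2$, fix a prime $\ell \neq p$, and put $\Phi(a,b) = a^\ell + x b^\ell$. The system, in the unknowns $c,c',d,a_i,b_i$, is
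\begin{equation} \label{eq:artin}
\begin{gathered}
c = x^\ell(y^\ell + xd), \qquad c = \Phi(a_1,b_1), \qquad c + xc' = \Phi(a_2,b_2), \\
y^{\ell-1} c' = \Phi(a_3,b_3), \qquad y^{\ell-1}(c'+xc) = \Phi(a_4,b_4).
\end{gathered}
\end{equation}

Suppose that it has a solution in $S_n^{\perf}$. Let $v_y$ be the $y$-adic valuation on this ring, which takes values in $\ZZ[p^{-1}]$. The leading coefficients in $y$ of $a^\ell$ and $xb^\ell$ cannot cancel, as their orders in $x$ differ modulo $\ell$. So every nonzero value of $\Phi$ has $v_y \equiv 0 \pmod{\ell}$. The first two equations give $c \neq 0$ and $v_y(c) \equiv 0$. The last equation then forces $c' \neq 0$, and the fourth gives $v_y(c') \equiv 1$. In particular $v_y(c) \neq v_y(c')$, so $c+xc'$ and $c'+xc$ are nonzero and have the same valuation. By the third and fifth equations, this valuation is congruent to both $0$ and $1$, a contradiction.

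In $P_2$, a series need not have a lowest power of $y$, and we exploit this to construct a solution. Fix a power $Q$ of $p$ with $Q \equiv 1 \pmod{\ell}$ and $Q \geq 4\ell^2$. For $j \geq 0$, put $w_j = Q^{-2j-3}$, and let $\epsilon_j$ be $1$ for even $j$ and $x$ for odd $j$. We will take
\[
c = \sum_{j \geq 0} \epsilon_j x^{\ell Q^j} y^{\ell Q^{-j}}, \qquad
c' = \sum_{j \geq 0} \epsilon_j x^{\ell Q^j} y^{\ell Q^{-j} + w_j}.
\]
The first equation of \eqref{eq:artin} holds for some $d \in P_2$.

Let $\tilde P$ be the perfect power series ring in $x$ and $\eta$, where $\eta^\ell = y$. It is graded by the class in $\ZZ/\ell\ZZ$ of the exponent of $\eta$, and its part of class $0$ is $P_2$. For $\delta \in \{0,1\}$, put
\[
m_j = \ell Q^{-j} + \delta w_j, \qquad \mu_j = x^{Q^j} \eta^{m_j}.
\]
Each $\mu_j$ has class $\delta$.

\begin{lemma} \label{L:represent}
For any choice of $\lambda_j \in \{0, xy^{w_j}, xy^{-w_j}\}$, the series $f = \sum_j \epsilon_j \mu_j^\ell(1+\lambda_j)$ equals $\Phi(a,b)$ for some $a,b \in \tilde P$ of class $\delta$.
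\end{lemma}

Granting this, the case $\delta=0$ represents $c$ and $c+xc'$ by $\Phi$ over $P_2$. The case $\delta=1$ represents $c'$ and $c'+xc$ using elements $a,b$ of class $1$. Multiplying these by $\eta^{\ell-1}$ puts them in $P_2$ and multiplies $\Phi(a,b)$ by $y^{\ell-1}$. So \eqref{eq:artin} has a solution in $P_2 \subseteq P_n$, and it remains only to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{L:represent}]
The points $(Q^j,m_j)$ are the successive vertices of a decreasing convex polygonal line. Let $\Delta$ be the sum of this line and $\RR_{\geq 0}^2$. For $s \geq 1$, let $F_s$ be the set of series in $\tilde P$ supported in $s\Delta$. These sets form a decreasing sequence of closed graded ideals, and $F_sF_{s'} \subseteq F_{s+s'}$ by convexity. Since $Q \geq 4\ell^2$, the monomial $\kappa_j = x^{Q^{j+2}} \eta^{Q^{-j}}$ is divisible by $x^3 \mu_{j+1}^{2\ell}$. Hence
\begin{equation} \label{eq:kappa}
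\kappa_j \in x^3 F_{2\ell}.
\end{equation}

\emph{An approximate solution.} Truncate the binomial series by setting
\[
\nu_j = \mu_j \sum_{0 \leq i < Q^{j+2}} \binom{1/\ell}{i} \lambda_j^i.
\]
Every monomial of $\nu_j$ has $\eta$-exponent at least $\ell Q^{-j} - \ell Q^{j+2} w_j \geq Q^{-j}$, and so is divisible by $x^{Q^j}\eta^{Q^{-j}}$. It follows that $\kappa_j$ divides $\nu_j\nu_{j'}$ and $\mu_j\mu_{j'}$ whenever $j' \geq j+2$. It also divides $\nu_j^\ell - \mu_j^\ell(1+\lambda_j)$, which consists of the terms of $\nu_j^\ell$ of degree at least $Q^{j+2}$ in $\lambda_j$. By \eqref{eq:kappa}, the elements $a = \sum_{j \text{ even}} \nu_j$ and $b = \sum_{j \text{ odd}} \nu_j$ satisfy
\[
f - \Phi(a,b) \in x^3 F_{2\ell}.
\]
They have class $\delta$, and we claim that
\begin{equation} \label{eq:shape}
a \equiv \sum_{j \text{ even}} \mu_j, \qquad b \equiv \sum_{j \text{ odd}} \mu_j \pmod{x^{1/p} F_1}.
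\end{equation}
We must check that $\mu_j \lambda_j^i \in x^{1/p}F_1$ for $1 \leq i < Q^{j+2}$. This is clear unless $\lambda_j = xy^{-w_j}$. In that case, put $\sigma = i\ell w_j/(m_j-m_{j+1})$. Since $m_j - m_{j+1} \geq \ell Q^{-j}/2$, we have
\[
\sigma \leq 2iQ^{-j-3} \leq 1, \qquad \sigma(Q^{j+1}-Q^j) \leq 2i/Q^2 \leq i - 1/p.
\]
So the exponent of $x^{-1/p}\mu_j\lambda_j^i$ is at least $(1-\sigma)(Q^j,m_j) + \sigma(Q^{j+1},m_{j+1})$ in both coordinates, as required.

\emph{Division.} We next show that any $a,b$ satisfying \eqref{eq:shape} also satisfy
\begin{equation} \label{eq:division}
F_{s+1} = aF_s + bF_s \qquad (s \geq 3).
\end{equation}
Let $g$ be a monomial in $F_{s+1}$. Its exponent dominates a nonnegative combination of two adjacent vertices with total weight $s+1 \geq 4$, and one of the two has weight at least $2$. So $g = \mu_j^2 g'$ for some $j$ and some monomial $g' \in F_{s-1}$. Say that $j$ is even; otherwise use $b$ in place of $a$. For even $j' \neq j$ we have $\mu_j\mu_{j'} \in x^3F_2$ by \eqref{eq:kappa}. Therefore
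\[
g - a \mu_j g' \in x^{1/p} F_{s+1}.
\]
The monomial $\mu_j g'$ lies in $F_s$ and has degree at least half that of $g$, so we may sum over the terms of a series. This gives $F_{s+1} \subseteq aF_s + bF_s + x^{1/p}F_{s+1}$. Iterating and passing to the limit proves \eqref{eq:division}.

\emph{Newton iteration.} Applying \eqref{eq:division} $2\ell-3$ times gives
\[
F_{2\ell} = (a,b)^{2\ell-3} F_3 \subseteq a^{\ell-1} F_{\ell+1} + b^{\ell-1} F_{\ell+1}.
\]
Suppose that $a,b$ have class $\delta$, satisfy \eqref{eq:shape}, and satisfy $f - \Phi(a,b) \in x^r F_{2\ell}$ for some $r \geq 3$. Then we can write
\[
f - \Phi(a,b) = \ell a^{\ell-1}\alpha + \ell x b^{\ell-1}\beta, \qquad \alpha,\beta \in x^{r-1}F_{\ell+1}.
\]
The left side has class $0$, so we may replace $\alpha,\beta$ by their parts of class $\delta$. The pair $(a+\alpha,b+\beta)$ again satisfies \eqref{eq:shape}, and
\[
f - \Phi(a+\alpha,b+\beta) \in (\alpha^2,\beta^2) \subseteq x^{r+1}F_{2\ell}.
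\]
Starting from the approximate solution, these corrections converge $x$-adically to the required pair.
\end{proof}

\end{document}
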